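# A short proof of Hennings' theorem on the Jacobian ideal of a nondegenerate power series

Claude

*Autonomous unpublished manuscript*

**Abstract**: Hennings showed that certain multiples of a power of a nondegenerate series $f$ have nonzero residue with respect to the logarithmic derivatives of $f$. We prove his theorem in full by an induction over the faces of the Newton polyhedron. An elementary identity for simplicial cones replaces the toric resolution and the residue calculus on it.

## 0 Introduction

We work in $P=\mathbb C\{x_1,\dots,x_n\}$, with maximal ideal $\mathfrak m$. For $g\in P$ and $A\subseteq\mathbb R^n$, let $g_A$ be the sum of the terms of $g$ with exponent in $A$. The relative interior of a convex set $A$ is denoted by $A^\circ$.

Fix $f\in\mathfrak m^2$ with Newton polyhedron $\Delta=\operatorname{conv}(\operatorname{supp}(f)+\mathbb N^n)$, and put $f_i:=x_i\,\partial f/\partial x_i$. We assume that $\Delta$ meets every coordinate axis and that $f$ is nondegenerate: for each compact face $\gamma$ of $\Delta$, the polynomials $f_{1\gamma},\dots,f_{n\gamma}$ have no common zero in $(\mathbb C^*)^n$. The ideal $\mathfrak i:=(f_1,\dots,f_n)$ is then $\mathfrak m$-primary ([Kou]).

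Call a face $\delta$ of $\Delta$ *inner* if it is compact and is contained in no coordinate hyperplane. For such a face we put
$$\sigma:=\mathbb R_+\delta,\quad A_\sigma:=\mathbb C[\sigma\cap\mathbb Z^n],\quad K_\sigma:=\mathbb C[\sigma^\circ\cap\mathbb Z^n],\quad \bar K_\sigma:=K_\sigma/(f_{1\delta},\dots,f_{n\delta})K_\sigma .$$
These are graded by giving $x^p$ the degree $a$ if $p\in a\delta$.

**Theorem (0.1)** (Hennings [He]): Let $h\in P$ and $g:=x_1\cdots x_nh$.

1) If $\operatorname{supp}(g)\subseteq n\Delta^\circ$, then $h\in\mathfrak i$.

2) Let $\delta$ be an inner face of dimension $n-1-r$, where $0\le r\le n-1$. If $\operatorname{supp}(g)\subseteq(n-r)\delta^\circ$ and $[g]\ne0$ in $\bar K_\sigma$, then
$$\operatorname{Res}_0\begin{bmatrix}f^rh\,dx_1\cdots dx_n\\ f_1,\dots,f_n\end{bmatrix}\neq0 .$$

The consequences for the Jacobian ideal, and for a question of [BGMM] on the Newton order of the socle, are drawn in [He, (0.2), (0.3)].

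The proof in [He] uses a toric resolution, a formula for iterated residues along the exceptional divisor, a determinant identity, and the trace map on the cohomology of a complete toric variety. We need none of these. Section 1 shows that multiplication by $f$ moves monomials, modulo $\mathfrak i$, to larger faces. Section 2 attaches an explicit polynomial $J_\delta(q)$ to each inner face and proves a wall-crossing identity. In section 3 this identity shows that the residue belonging to $f^rJ_\delta(q)$ has sign $(-1)^r$, which implies the theorem.

We quote two textbook facts. One is that the residue of a Jacobian determinant is the multiplicity (see 1.3). The other is the theorem of Hochster, Danilov and Stanley on $A_\sigma$ and $K_\sigma$ (see the appendix), which is also used in [He].

**Remark (0.2):** Several ideas used here have earlier sources. Reduction modulo $\mathfrak i$ along the faces of $\Delta$ goes back to [Kou]; see also [BGMM]. The proof in [He] also ends with a sum of terms of one sign, an idea which is traced there (footnote 5) to earlier work on the case $\dim\delta=0$. An instance of that case is treated by the global residue theorem in [MM, 2.11].

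Sums over the simplicial cones containing a general vector, and their jumps across walls, are familiar from the Jeffrey–Kirwan residue ([BV]). Our $J_\delta(q)$ are close relatives of the elements attached to flags that normalize toric residues and volume maps ([CCD], [APP]). The expansion of the Hessian used in 2.2 is standard for toric residues; see e.g. [Ka, §2].

## 1 A filtration

### 1.1 Definitions

Let $Q:=(\mathbb R^n_+)^\circ$, and let $K:=x_1\cdots x_nP$ be the ideal of series supported in $Q$. Write $f=\sum_m y_m$ with $y_m\in\mathbb Cx^m$. For a linear form $u$ on $\mathbb R^n$ put
$$\partial_uf:=\sum_m u(m)\,y_m\in\mathfrak i .$$

A nonzero linear form which is bounded below on $\Delta$ has nonnegative coefficients. If one of them vanishes, the minimum on $\Delta$ is $0$, because $\Delta$ meets all axes, and it is attained on a face lying in a coordinate hyperplane. Otherwise the minimum is positive and is attained on a compact face. Hence *a face lying in no coordinate hyperplane is either inner or equal to $\Delta$*.

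For each inner face $\delta$ we fix a linear form $w_\delta$ with $w_\delta=1$ on $\delta$ and $w_\delta>1$ on $\Delta\setminus\delta$. The series $\psi^\delta:=\partial_{w_\delta}f-f=\sum_m(w_\delta(m)-1)y_m$ satisfies
$$\psi^\delta\equiv-f \pmod{\mathfrak i},\qquad \operatorname{supp}(\psi^\delta)\subseteq\Delta\setminus\delta. \tag{1}$$
Let $V_\delta$ be the linear span of $\delta$. We call $\dim V_\delta=\dim\delta+1$ the *rank* of $\delta$. We write $\gamma\succ\delta$ if $\gamma$ is an inner face which contains $\delta$ and whose rank is larger by one.

We shall use the following property of polyhedra repeatedly.

$(*)$ A convex combination, with positive coefficients, of points of $\Delta$ lies in $\gamma^\circ$, where $\gamma$ is the smallest face containing these points.

The ray through a point $p\in Q$ meets the boundary of $\Delta$ exactly once. So $p\in a\delta^\circ$ for a unique $a>0$ and a unique inner face $\delta$. If $d$ is the rank of $\delta$, we say that $p$ has *type* $(a,d)$. Types are ordered lexicographically. Only finitely many lattice points of $Q$ have type below a given bound. For $a>0$ and $d\ge1$ let
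$$W_{a,d}:=\{g\in K\mid \text{every exponent of $g$ has type}>(a,d)\}.$$
In particular, $W_{a,n}$ consists of the series supported in $a\Delta^\circ$.

### 1.2 Reduction modulo $\mathfrak i$

**Lemma (1.1):** Let $\delta$ be an inner face of rank $d$ and let $a>0$. If $b,\varphi\in P$ satisfy $\operatorname{supp}(b)\subseteq a\delta^\circ$ and $\operatorname{supp}(\varphi)\subseteq\Delta\setminus\delta$, then
$$b\varphi\in W_{a+1,d},\qquad b\varphi\equiv\sum_{\gamma\succ\delta}b\varphi_\gamma\pmod{W_{a+1,d+1}}.$$

Proof: Let $p\in a\delta^\circ$ and $m\in\Delta\setminus\delta$, and let $\gamma$ be the smallest face containing $\delta$ and $m$. By $(*)$, $p+m\in(a+1)\gamma^\circ$. Since $\gamma$ is either $\Delta$ or inner of rank $>d$, the type of $p+m$ is at least $(a+1,d+1)$. Equality holds exactly if $m$ lies in some face $\succ\delta$, and that face is then $\gamma$. ∎

**Proposition (1.2):** $f^{n-d}\,W_{d,d}\subseteq\mathfrak iK$ for $1\le d\le n$.

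Proof: We use descending induction on $d$.

*The case $d=n$.* Let $p\in a\delta^\circ$ be a lattice point of type $(a,e)$ with $a>n$. By lemma (A.1) of the appendix, $\bar K_\sigma$ vanishes in degree $a$. So $x^p=\sum_i b_if_{i\delta}$ with $\operatorname{supp}(b_i)\subseteq(a-1)\delta^\circ$, and lemma (1.1) gives
$$x^p=\sum_i b_if_i-\sum_i b_i(f_i-f_{i\delta})\in\mathfrak iK+W_{a,e}.$$
Thus every monomial of $W_{n,n}$ is congruent modulo $\mathfrak iK$ to a series whose exponents have higher type. Eliminating the types in increasing order, we obtain for each integer $c>n$, after finitely many steps,
$$W_{n,n}\subseteq\mathfrak iK+W_{c,n}\subseteq\mathfrak iK+\mathfrak m^c .$$
By Krull's intersection theorem, $W_{n,n}\subseteq\mathfrak iK$.

*The step $d+1\to d$.* It suffices to show $fW_{d,d}\subseteq\mathfrak iK+W_{d+1,d+1}$. We have $fW_{d,n}\subseteq W_{d+1,n}$, because $\Delta+d\Delta^\circ\subseteq(d+1)\Delta^\circ$. Modulo $W_{d,n}$, the space $W_{d,d}$ is spanned by the monomials $x^p$ with $p\in d\delta^\circ$ and $\delta$ inner of rank $e\geq d+1$. For these, (1) and lemma (1.1) give
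$$fx^p\in-\psi^\delta x^p+\mathfrak iK,\qquad \psi^\delta x^p\in W_{d+1,e}\subseteq W_{d+1,d+1}.\qquad ∎$$

### 1.3 The residue

Define $R:K\to\mathbb C$ by
$$R(x_1\cdots x_nh):=\operatorname{Res}_0\begin{bmatrix}h\,dx_1\cdots dx_n\\ f_1,\dots,f_n\end{bmatrix}.$$
The residue is linear in $h$, vanishes for $h\in\mathfrak i$, and equals $\dim_{\mathbb C}P/\mathfrak i$ for $h=\det(\partial f_i/\partial x_j)$ ([GH, ch. 5, §§1–2]). Hence
$$R(\mathfrak iK)=0,\qquad R(H)=\dim_{\mathbb C} P/\mathfrak i>0\quad\text{for } H:=\det\bigl(x_j\,\partial f_i/\partial x_j\bigr). \tag{2}$$
No other property of the residue will be used.

## 2 Sums over simplicial cones

### 2.1 Crossing a wall

Let $E$ be the finite set of lattice points on the compact faces of $\Delta$. For a linearly independent set $S$ of lattice points of $\Delta$, let $C(S)$ be the closed cone generated by $S$. Let $v(S)$ be the $|S|$-dimensional Euclidean volume of the parallelotope spanned by $S$, and put $y_S:=\prod_{m\in S}y_m$.

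For a subset $F\subseteq E$ with linear span $V$ and a point $p\in V$ we define
$$J_F(p):=\sum_{\substack{S\subseteq F\text{ basis of }V\\ p\in C(S)}}v(S)\,y_S .$$
For an inner face $\delta$ of rank $d$ we abbreviate $J_\delta:=J_{E\cap\delta}$. A basis of $V_\delta$ lies in no proper face of $\delta$, so $(*)$ gives
$$\operatorname{supp}(J_\delta(p))\subseteq d\delta^\circ. \tag{3}$$

A point $q$ of a subspace $U\subseteq\mathbb R^n$ is called *general in $U$* if every subspace which is spanned by a subset of $E$ and contains $q$ also contains $U$. The remaining points of $U$ lie in finitely many proper subspaces. If $q\in\mathbb R_+\delta$ is general in $V_\delta$, then $q\in(\mathbb R_+\delta)^\circ$, because the faces of this cone are generated by subsets of $E$.

**Lemma (2.1):** Let $F\subseteq E$ span $V$. Let $u$ be a linear form of norm $1$ on $V$ whose kernel $U$ is spanned by $F\cap U$, and let $q$ be general in $U$. If $p_+,p_-\in V$ are close enough to $q$ and $u(p_+)>0>u(p_-)$, then
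$$J_F(p_+)-J_F(p_-)=J_{F\cap U}(q)\cdot\sum_{m\in F}u(m)\,y_m .$$

Proof: A basis $S$ can contribute to the difference only if $q$ lies on the boundary of $C(S)$. Then $q$ is a combination with positive coefficients of a proper subset $T\subset S$. Since $q$ is general, the span of $T$ contains $U$. Hence $T$ is a basis of $U$, and $S=T\cup\{m\}$ with $u(m)\ne0$. Conversely, every basis $T\subseteq F\cap U$ of $U$ with $q\in C(T)$, together with any $m\in F\setminus U$, gives such an $S$.

Near $q$, the cone $C(S)$ coincides with the half-space which is bounded by $U$ and contains $m$. Moreover $v(S)=v(T)\,|u(m)|$. So $S$ contributes $\operatorname{sign}(u(m))\,v(S)y_S=v(T)y_T\cdot u(m)y_m$. ∎

### 2.2 The faces of rank $n$

**Proposition (2.2):** Let $\delta$ be an inner face of rank $n$, and let $p\in\mathbb R_+\delta$ be general in $\mathbb R^n$. Then
$$R(J_\delta(p))=\frac{\dim_{\mathbb C}P/\mathfrak i}{n!\operatorname{vol}(Q\setminus\Delta)}>0 .$$

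Proof: Call a basis $S\subseteq\Delta\cap\mathbb Z^n$ of $\mathbb R^n$ *flat* if it lies in an inner face. If $S$ is not flat, then $y_S\in W_{n,n}$ by $(*)$. By proposition (1.2), $R$ vanishes on $W_{n,n}$. For $z\in Q$ we therefore have
$$\lambda(z):=R(J_E(z))=\sum_{S\text{ flat},\ z\in C(S)}v(S)R(y_S).$$
Since $p$ is interior to $\mathbb R_+\delta$, a flat $S$ with $p\in C(S)$ lies in $\delta$. So $\lambda(p)=R(J_\delta(p))$.

*The function $\lambda$ is constant off the walls.* By a wall we mean a hyperplane spanned by a subset of $E$. The walls divide $Q$ into open chambers, and $\lambda$ is constant on each of them. Any two chambers can be joined by a segment which meets walls only at their general points, since the points to be avoided lie in finitely many subspaces of codimension $\ge2$.

Let $q\in Q$ be such a crossing point on the wall $U=\ker u$, where $u$ has norm $1$. By lemma (2.1), the jump of $\lambda$ at $q$ is
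$$\sum_T v(T)\,R\bigl(y_T\,(\partial_uf)_E\bigr),$$
where $T\subseteq E$ runs through the bases of $U$ with $q\in C(T)$. Because $q\in Q$, no such $T$ lies in a coordinate hyperplane. Hence $y_T\in K$. If $m\in\operatorname{supp}(f)\setminus E$, then $T\cup\{m\}$ lies neither in a coordinate hyperplane nor in a compact face, so $y_Ty_m\in W_{n,n}$ by $(*)$. It follows that
$$R\bigl(y_T(\partial_uf)_E\bigr)=R(y_T\,\partial_uf)=0 ,$$
and the jump vanishes.

*The value of $\lambda$.* We have $H=\det\bigl(\sum_m m_im_jy_m\bigr)_{i,j}$. The Cauchy–Binet formula gives the identity of power series $H=\sum_Sv(S)^2y_S$, where $S\subseteq\Delta\cap\mathbb Z^n$ runs through all bases of $\mathbb R^n$. The terms with $S$ not flat add up to an element of $W_{n,n}$. For flat $S$, the set $C(S)\setminus\Delta$ is the simplex $\operatorname{conv}(\{0\}\cup S)$ with one facet removed, so its volume is $v(S)/n!$. Therefore
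$$R(H)=\sum_{S\text{ flat}}v(S)^2R(y_S)=n!\int_{Q\setminus\Delta}\lambda(z)\,dz=n!\operatorname{vol}(Q\setminus\Delta)\,\lambda(p).$$
The assertion now follows from (2). ∎

## 3 Proof of theorem (0.1)

Ad 1): By proposition (1.2), $g\in W_{n,n}\subseteq x_1\cdots x_n\mathfrak i$. Hence $h\in\mathfrak i$.

Ad 2): The face $\delta$ has rank $d=n-r$. Consider the linear form $L(g):=R(f^rg)$ on the component of degree $d$ of $K_\sigma$. If $b\in K_\sigma$ has degree $d-1$ (so $b=0$ if $d=1$), lemma (1.1) gives
$$bf_{i\delta}=bf_i-b(f_i-f_{i\delta})\in\mathfrak iK+W_{d,d}.$$
Thus $L(bf_{i\delta})=0$ by proposition (1.2). So $L$ induces a linear form on the component of degree $d$ of $\bar K_\sigma$, which is one-dimensional by lemma (A.1). By (3) and lemma (3.1) below, this form is not zero. It is therefore injective, as the theorem asserts. ∎

**Lemma (3.1):** Let $\delta$ be an inner face of rank $d=n-r$, and let $q\in\mathbb R_+\delta$ be general in $V_\delta$. Then $(-1)^rR(f^rJ_\delta(q))$ is a positive real number.

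Proof: We use induction on $r$. The case $r=0$ is proposition (2.2).

Let $r\ge1$, $b:=J_\delta(q)$ and $\psi:=\psi^\delta$. By proposition (1.2), $R$ vanishes on $f^{r-1}W_{d+1,d+1}$. So (1), (3) and lemma (1.1) give
$$-R(f^rb)=R(f^{r-1}b\psi)=\sum_{\gamma\succ\delta}R(f^{r-1}b\psi_\gamma).$$

Fix $\gamma\succ\delta$. The restriction of $w_\delta-w_\gamma$ to $V_\gamma$ vanishes on $\delta$ and is positive on $\gamma\setminus\delta$. Write it as $c_\gamma u$, with $c_\gamma>0$ and $u$ of norm $1$. Then
$$\ker u=V_\delta,\qquad\gamma\cap\ker u=\delta,\qquad\psi_\gamma=c_\gamma\sum_{m\in E\cap\gamma}u(m)\,y_m .$$
The point $q$ is interior to the facet $\mathbb R_+\delta$ of the cone $\mathbb R_+\gamma$. Near $q$, this cone therefore coincides with the half-space $u\ge0$ of $V_\gamma$.

Apply lemma (2.1) with $F=E\cap\gamma$, choosing $p_+=:p_\gamma$ general in $V_\gamma$. Then $p_\gamma\in\mathbb R_+\gamma$ and $J_\gamma(p_-)=0$, so $b\psi_\gamma=c_\gamma J_\gamma(p_\gamma)$. We obtain
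$$(-1)^rR(f^rJ_\delta(q))=\sum_{\gamma\succ\delta}c_\gamma\,(-1)^{r-1}R(f^{r-1}J_\gamma(p_\gamma)). \tag{4}$$
Every term is positive by induction. The sum is not empty: since $\dim\delta\le n-2$, the face $\delta$ is a facet of some proper face of $\Delta$, and that face is inner. ∎

**Remark (3.2):** The recursion (4) also gives the value of the residue, although the theorem does not require it. Let $\delta^*$ be the $r$-dimensional polytope of linear forms $w$ with $w=1$ on $\delta$ and $w\ge1$ on $\Delta$. Then, with Euclidean volume,
$$R(f^rJ_\delta(q))=(-1)^r\,r!\operatorname{vol}_r(\delta^*).$$
For $r=0$ this follows from proposition (2.2) and Kouchnirenko's formula $\dim_{\mathbb C}P/\mathfrak i=n!\operatorname{vol}(Q\setminus\Delta)$ ([Kou]). For $r\ge1$, the facets of $\delta^*$ are the $\gamma^*$ with $\gamma\succ\delta$. The number $c_\gamma$ is the distance from $w_\delta\in\delta^*$ to the affine hull $w_\gamma+V_\gamma^\perp$ of $\gamma^*$. Cutting $\delta^*$ into pyramids with apex $w_\delta$ gives $r\operatorname{vol}_r(\delta^*)=\sum_\gamma c_\gamma\operatorname{vol}_{r-1}(\gamma^*)$, and the formula follows from (4) by induction.

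## Appendix: The top degree of $\bar K_\sigma$

The following lemma is well known (cf. [Ba], [He, appendix 2]). We derive it from the theorem of Hochster, Danilov and Stanley ([BH, Theorem 6.3.5], [Da, 4.6]): *for a pointed rational polyhedral cone $\sigma$, the ring $A_\sigma$ is Cohen–Macaulay, and $K_\sigma$ is its graded canonical module.* Our degrees are rational, but become integral after multiplication by a common denominator.

**Lemma (A.1):** Let $\delta$ be an inner face of rank $d$. Then $\bar K_\sigma$ vanishes in degrees $>d$ and is one-dimensional in degree $d$.

Proof: The polynomial $(\partial_uf)_\delta$ depends only on the restriction of $u$ to $V_\delta$. So the $f_{i\delta}$ are linear combinations of $d$ of them, say $\theta_1,\dots,\theta_d$.

Every closed point of $\operatorname{Spec}A_\sigma$ other than the origin is given by a nonempty face $\gamma$ of $\delta$ and some $t\in(\mathbb C^*)^n$: it sends $x^p$ to $t^p$ if $p\in\mathbb R_+\gamma$, and to $0$ otherwise. At this point $f_{i\delta}$ takes the value $f_{i\gamma}(t)$. By nondegeneracy, the origin is the only common zero of $\theta_1,\dots,\theta_d$. Since $\dim A_\sigma=d$, they form a homogeneous system of parameters, all of degree $1$.

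Being Cohen–Macaulay, $A_\sigma$ is a finite free module over the polynomial ring $B:=\mathbb C[\theta_1,\dots,\theta_d]$. The graded canonical module of $B$ is $B(-d)$, so $K_\sigma\cong\operatorname{Hom}_B(A_\sigma,B(-d))$ ([BH, §3.6]). Reducing modulo the $\theta_j$, we see that the component of degree $a$ of $\bar K_\sigma$ is dual to the component of degree $d-a$ of $A_\sigma/(\theta_1,\dots,\theta_d)$. The latter is $0$ for $a>d$ and $\mathbb C$ for $a=d$. ∎
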